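# Hlawka's Inequality in $L^p$ Spaces: The Sharp Range of Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hlawka's inequality for three vectors holds in $L^p$ when $1\le p\le2$. Witsenhausen observed in 1973 that it fails when $p>p_0=\frac{\ln3}{\ln(3/2)}=2.7095\ldots$. The range $2<p\le p_0$ has remained open, and Marinescu and Niculescu conjectured that the inequality fails there too. We prove that it holds throughout this range. Consequently an $L^p$ space of dimension at least three satisfies Hlawka's inequality exactly when $p\le p_0$. The proof attaches a scalar inequality to a hypothetical extremal counterexample and analyzes its equality points.

## 1. Introduction and the main results

A normed space is a *Hlawka space* if all its vectors $f,g,h$ satisfy
$$\|f+g\|+\|g+h\|+\|h+f\|\le\|f\|+\|g\|+\|h\|+\|f+g+h\|.\tag{1}$$

**Question 1.** For which $p$ is $L^p$ a Hlawka space?

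For Euclidean spaces, (1) goes back to Hlawka and Hornich [5]. Integrating the scalar case gives (1) in $L^1$, and hence in every subspace of $L^1$. This covers all normed planes, and $L^p$ for $1\le p\le2$ by [1].

For $p>2$ the embedding is no longer available. Witsenhausen [8] showed that (1) fails in $\ell^p(3)$ when
$$p>p_0:=\frac{\ln3}{\ln3-\ln2}.$$
The remaining range is the first of five open problems in the survey of Marinescu and Niculescu [7]. They conjectured that $\ell^p(3)$ is not a Hlawka space for any $2<p\le p_0$; see [6, Conjecture 4.1].

Recently Lee [6] showed that the property passes from $\ell^p(3)$ to all $L^p$ spaces and to all smaller exponents. A positive answer on the whole range is therefore equivalent to a positive answer for $\ell^{p_0}(3)$. No exponent in $(2,p_0]$ was decided there. Our first theorem settles the critical exponent.

**Theorem 1.1.** *For every $N$, the real space $\ell^{p_0}(N)$ is a Hlawka space.*

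This disproves the conjecture and leads to a complete answer to Question 1.

**Theorem 1.2.** *Let $1\le p\le\infty$. A real or complex $L^p$ space of dimension at least three is a Hlawka space if and only if $p\le p_0$.*

**Remark 1.3.** For $2<p\le p_0$ the Hlawka space $\ell^p$ does not have cotype $2$. So it does not embed into $L^1$, even isomorphically.

Our approach follows the one used by Chen, de Dios Pont, Ivanisvili, Madrid and Wang [3] for a sharp three-function triangle inequality. They linearize the problem to a scalar inequality, restrict the possible extremal points by Lagrange multipliers, and finish with one-variable analysis. The linearization has its roots in [4] and [2].

Here the scalar inequality carries weights that are not known in advance. We take them from an extremal counterexample, and then find a quantity that sums to a negative number over the coordinates but cannot be too negative at any of them.

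### 1.1. Structure of the paper

Section 2 reduces both theorems to a scalar statement, Lemma 2.3, which is proved in Section 3. Estimates for functions of one variable are collected in Appendix A. Appendix B treats one compact region by monotonicity and a finite table. All decimal constants come from evaluating explicit elementary functions at stated points.

## 2. Proofs

### 2.1. Counterexamples

**Proposition 2.1** (Witsenhausen [8]). *If $p>p_0$, then (1) fails in $\ell^p(3)$.*

*Proof.* For $(-1,1,1)$, $(1,-1,1)$ and $(1,1,-1)$, inequality (1) reads $6\le4\cdot3^{1/p}$. ∎

### 2.2. The proof of Theorem 1.2

Assume Theorem 1.1. Complex $L^p$ embeds isometrically into a real $L^p$ space, and simple functions are dense. By Proposition 2.1 it thus suffices to treat real $\ell^p(N)$ with $1<p<p_0$.

We use Lee's argument [6], which adapts [1]. Let $Z_j\ge0$ be independent with $\mathbb Ee^{-tZ_j}=\exp(-t^{p/p_0})$. Then
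$$\mathbb E\big\|(Z_j^{1/p_0}f_j)_j\big\|_{p_0}=\mathbb EZ_1^{1/p_0}\cdot\|f\|_p,$$
and the constant is finite because $p>1$. Averaging (1) in $\ell^{p_0}(N)$ gives (1) in $\ell^p(N)$. ∎

### 2.3. Part of the proof of Theorem 1.1

From now on $p=p_0$, and
$$q=p'=\log_23,\qquad\nu=q-1=\tfrac1{p-1}=0.58496\ldots,\qquad\tau=\tfrac1q=0.63092\ldots$$
Note that $2^\nu=3/2$. We write $t^{\langle\alpha\rangle}=|t|^\alpha\operatorname{sign}t$. The letters $k,l,m$ denote $1,2,3$ in some order.

Let $C$ be the supremum of
$$\sum_{k=1}^3\|f_k+f_4\|\Big/\sum_{i=1}^4\|f_i\|$$
over all $N$ and all nonzero quadruples in $\ell^p(N)$ with $f_1+f_2+f_3+f_4=0$. Theorem 1.1 says that $C\le1$. **Suppose that $C>1$.**

The $p$-th powers of the seven norms are additive over coordinates. By Carathéodory's theorem for cones we may take $N=7$, so the supremum is attained. Fix an extremal quadruple. None of the seven vectors vanishes, since otherwise the ratio is at most $1$ by the triangle inequality. Label it so that $\|f_4\|$ is smallest, and scale it so that $\|f_4\|=C^\nu$. Put
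$$a_i=C^{-\nu}\|f_i\|,\qquad b_k=\|f_k+f_4\|,\qquad\theta_k=b_k-a_k,\qquad\varepsilon=(C^q-1)\sum_{i=1}^4a_i>0.$$
For $\xi\in\mathbb R^4$ with $\sum\xi_i=0$, set $\eta_k=\xi_k+\xi_4$ and
$$\Phi(\xi)=\sum_{i=1}^4a_i^{1-p}|\xi_i|^p-\sum_{k=1}^3b_k^{1-p}|\eta_k|^p.$$

**Lemma 2.2.** *We have $\Phi\ge0$, with equality at every coordinate of $(f_1,\dots,f_4)$. Moreover,*
$$a_k\ge a_4=1,\qquad b_k\ge\tfrac43,\qquad\theta_1+\theta_2+\theta_3=1+\varepsilon,\qquad\theta_l+\theta_m\ge0.\tag{2}$$
*If $\Phi(\xi)=0$, then*
$$(1-a_k^{1-p})(|\xi_k|^p-|\xi_4|^p)\ge(b_l^{1-p}-b_m^{1-p})(|\eta_m|^p-|\eta_l|^p).\tag{3}$$
*If $\varepsilon\le4/3$, then $b_m\le a_kb_l$.*

*Proof.* Append a coordinate $\delta^{1/p}\xi$ to the extremal quadruple and differentiate at $\delta=0^+$. This gives $\Phi(\xi)\ge0$. The sum of $\Phi$ over the coordinates is $C\sum\|f_i\|-\sum b_k=0$, so every term vanishes.

Taking $\xi_k=\xi_4=1$ and $\xi_l=\xi_m=-1$ gives $2^pb_k^{1-p}\le4$, that is, $b_k\ge4/3$. The identity $\sum b_k=C^q\sum a_i$ gives the sum of the $\theta_k$. Since $b_k\le\|f_k\|+\|f_4\|$, we also have $b_l+b_m\ge\|f_l\|+\|f_m\|\ge a_l+a_m$.

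Exchanging $\xi_k$ and $\xi_4$ exchanges $|\eta_l|$ and $|\eta_m|$, which proves (3). Summing (3) over the coordinates gives
$$C^q\varphi(a_k)\ge b_l\,\varphi(b_m/b_l),\qquad\varphi(t)=(1-t^{1-p})(t^p-1).$$
The function $\varphi$ increases on $[1,\infty)$. If $\varepsilon\le4/3$, then $C^q\le1+\varepsilon/4\le b_l$, and the last assertion follows. ∎

At a zero $\xi$ of $\Phi$, write
$$g_i=\xi_i/a_i,\qquad h_k=\eta_k/b_k,\qquad G_i=g_i^{\langle p-1\rangle},\qquad s_k=h_k^{\langle p-1\rangle}.$$
The first derivative of $\Phi$ in the direction $e_k-e_4$ vanishes, so $G_k-G_4+s_l+s_m=0$. Hence there is a number $\pi$ with
$$G_k=s_k+\pi\quad(k=1,2,3),\qquad G_4=s_1+s_2+s_3+\pi.\tag{4}$$
The second derivative in the same direction is nonnegative, so
$$|s_m|^{1-\nu}/b_m\le|G_k|^{1-\nu}/a_k+|G_4|^{1-\nu}.\tag{5}$$

**Lemma 2.3** (main inequality). *At every zero of $\Phi$,*
$$F:=\tau\sum_{k=1}^3(2a_k+b_k)\big(|s_k|^q-|G_k|^q\big)\ge-\varepsilon|\pi|^q.$$

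*Proof of Theorem 1.1, assuming Lemma 2.3.* Regard $F,\pi,g_i,G_i,s_k$ as functions of the coordinate. Then $\|s_k\|_q=1$, $\|G_i\|_q=C$ and $\|g_i\|_p=C^\nu$. Since $\sum_{k\le3}(2a_k+b_k)\ge\frac52\sum_{i\le4}a_i$,
$$\sum F\le-\tfrac52\tau\varepsilon<-1.5\,\varepsilon.\tag{6}$$

Next we bound $\|\pi\|_q$. Because $\sum_{k\le3}a_kg_k=-g_4$, some $k$ satisfies
$$q\langle g_k,\pi\rangle\le\tfrac q3C^\nu\|\pi\|_q\le\tfrac13\big(\nu C^q+\|\pi\|_q^q\big).$$
The map $t\mapsto t^{\langle\nu\rangle}$ is $\nu$-Hölder with constant $2^{1-\nu}=4/3$. Therefore $|G_k-s_k|^q\le|G_k|^q-qg_ks_k+\frac43|s_k|^q$. Summing gives
$$\|\pi\|_q^q\le\tfrac43-\nu C^q+q\langle g_k,\pi\rangle.$$
The last two displays imply $\|\pi\|_q^q\le2-\nu<1.5$. Lemma 2.3 now gives $\sum F>-1.5\,\varepsilon$, contradicting (6). ∎

## 3. Completing the proof of Theorem 1.1

It remains to prove Lemma 2.3. If $\pi=0$, then $F=0$. Otherwise we multiply $\xi$ by a real scalar so that $\pi=1$. We must show that $F+\varepsilon\ge0$. The indices $1,2,3$ may be permuted freely.

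For real $s$ define
$$h(s)=s^{\langle\nu\rangle},\qquad g(s)=(s+1)^{\langle\nu\rangle},\qquad N(s)=\tau(|s+1|^q-|s|^q),$$
$$P=g-N=\nu\!\int_0^1\!t\,|s+t|^{\nu-1}dt,\qquad Q=N-h=\nu\!\int_0^1\!(1-t)|s+t|^{\nu-1}dt,$$
$$\Delta=P+Q=g-h,\qquad S=2P-Q,\qquad\rho=S/\Delta.$$
A subscript $k$ on these functions means evaluation at $s_k$. Put $\rho_0=\rho(0)=2-3\tau$ and $\gamma=1-\rho_0$. We use the following rounded values.

| $s$ | 0 | .02 | .05 | .1 | .2 | 1/3 | .5 | .7 | 1 | 2 | 3 | 5 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $h$ | 0 | .1014 | .1734 | .2600 | .3901 | .5259 | .6667 | .8117 | 1 | 1.5 | 1.9015 | 2.5637 |
| $g$ | 1 | 1.0117 | 1.0290 | 1.0573 | 1.1125 | 1.1833 | 1.2677 | 1.3640 | 1.5 | 1.9015 | 2.25 | 2.8523 |
| $P$ | .3691 | .3619 | .3528 | .3399 | .3194 | .2985 | .2783 | .2595 | .2381 | .1951 | .1708 | .1424 |
| $Q$ | .6309 | .5483 | .5028 | .4574 | .4030 | .3589 | .3227 | .2928 | .2619 | .2064 | .1777 | .1461 |
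| $\rho$ | .1072 | .1927 | .2369 | .2790 | .3264 | .3621 | .3890 | .4095 | .4288 | .4581 | .4702 | .4811 |

**Lemma 3.1.**

(a) *$P(-1-s)=Q(s)$, and $Q\ge P$ for $s\ge-1/2$.*

(b) *On $[0,\infty)$ the functions $P,Q,Q-P$ are decreasing and convex, $\Delta$ is log-convex, and $\rho$ increases to $1/2$. Also $s^{1-\nu}Q$ increases and $(1+s)^{1-\nu}(Q-P)$ decreases.*

(c) *For $c>0$, the minimum of $2P-cQ$ on a compact subinterval of $[0,\infty)$ is attained at an endpoint.*

*Proof.* See Appendix A. ∎

Let $z=-\xi_4$ and $m_k=a_k\Delta_k>0$. By (4),
$$\xi_k=z+\eta_k,\qquad m_k=z+\theta_kh_k,\qquad\sum_{k\le3}\xi_k=z=-(1+s_1+s_2+s_3)^{\langle\nu\rangle}.\tag{7}$$
Since $\sum_{k\le3}(2\xi_k+\eta_k)=0$, we have $F=F_1+F_2+F_3$, where
$$F_k=2a_kP_k-b_kQ_k=a_kS_k-\theta_kQ_k.$$
By (2), $\theta_k\le1+\varepsilon$.

**Step 1: $z\le0$.** By (7), $\theta_kh_k>0$ for all $k$, and some $g_k\le0$. In view of (2) we may assume $s_3=-1-r\le-1$, $\theta_3<0$ and $s_1\ge s_2>0$.

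Here $r\le s_1+s_2$, so $P_3=Q(r)\ge Q(2s_1)\ge\frac34Q_1$. Also
$$F_3=b_3S_3+2|\theta_3|P_3,\qquad\theta_1Q_1+\theta_2Q_2\le(1+\varepsilon)Q_2+|\theta_3|Q_1.$$
Hence $F+\varepsilon\ge b_3S_3-2(Q_2-P_2)+(1-Q_2)\varepsilon$.

Now $S_3\ge\Delta_3/2\ge\frac\nu2|s_3|^{\nu-1}$ and $|z|\le(1+\varepsilon)h_2$. So (5), with $k=2$ and $m=3$, gives
$$F+\varepsilon\ge\frac{\nu(1+s_2)^{\nu-1}}{4(1+\varepsilon)}+(1-Q_2)\varepsilon-2(Q_2-P_2).$$
The right side increases in $\varepsilon$, and (7) gives $1+\varepsilon\ge\theta_2\ge\Delta_2/h_2$.

- For $s_2\ge1/3$ it is positive already at $\varepsilon=0$. By Lemma 3.1(b) this follows from $.129>.121$ at $s_2=1/3$.
- For $.1\le s_2\le1/3$ we have $\varepsilon\ge1/4$, and it is at least $.103+.135-.235>0$.
- For $s_2\le.1$ we have $\varepsilon\ge2$, and it is at least $.738-.524>0$.

**Step 2: locating the $s_k$ when $z>0$.** Write $z=R^\nu$, so that $s_1+s_2+s_3=-1-R$. We record two facts:
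$$s_k\ge.7\ \Rightarrow\ F_k\ge0,\qquad\quad s_k\le-1\ \Rightarrow\ F_k\ge-(1-\tau)\varepsilon.\tag{8}$$
The first follows from $\theta_kh_k\le m_k$ and $Q_k\le\rho_kh_k$. The second follows from $Q_k\le S_k$ and $Q_k\le1-\tau$.

Since $\sum_{k\le3}\xi_k>0$, not all $s_k$ are below $-1$. Suppose that none is. By (7), the sum of $|\eta_k|$ over the negative $s_k$ is at most $2z$. It is also at least $\frac43(1+R)$. This contradicts $z\le\nu R+1-\nu<\frac23(1+R)$.

Suppose next that $s_k=-1-r_k$ for $k=2,3$, with $0<r_2\le r_3$. Then $\xi_1>z$, so $s_1>0$. By (8) we may assume $s_1\le.7$. By (2),
$$\sum\theta_kQ_k\le(1+\varepsilon)\max\{Q_2+Q_3-Q_1,\ Q_1+Q_2-Q_3\},$$
and the maximum is at most $1$. As $S_k\ge Q_k$ for $k=2,3$, it suffices to prove
$$a_1S_1+2Q(r_3)\ge\tau.$$
We have $R=1+r_2+r_3-s_1\ge r_3$, so $a_1g_1\ge2r_3^\nu$. Lemma 3.1(c), applied on $[0,.05]$ and $[.05,.7]$, gives $S_1/g_1\ge.104$. It remains to check that $.208\,r^\nu+2Q(r)\ge\tau$. On $[0,\frac12]$ and $[\frac12,1]$ this follows from the table. For $r\ge1$, use $2Q(r)\ge.523\,r^{-\nu}$ and the AM–GM inequality.

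**Step 3: exactly one $s_k$ is below $-1$.** Let $s_1\ge s_2\ge-1>s_3=-1-r$, and put
$$K=r^\nu,\qquad H=(r+1)^\nu,\qquad\ell=r-s_1=R+s_2.$$
Then $P_3=Q(r)$, $Q_3=P(r)$ and $\rho_3=1-\rho(r)\ge1/2$. Equations (7) give
$$a_3K=z+\eta_1+\eta_2,\qquad b_3H-b_1h_1=z+\xi_2,\qquad m_3=z-\theta_3H.\tag{9}$$
If $s_1<0$, then $\frac43(|h_1|+|h_2|)\le z-K\le|h_1|+|h_2|$, which is impossible. Thus $s_1\ge0$ and $H\ge z$. Consequently $\theta_3\le1$ and $\theta_1,\theta_2\ge-1$.

Moreover $\ell>0$. Indeed, if $s_2<0$, then $z=a_2g_2+b_2|h_2|>1$. Hence $Q_3\le Q_1$.

For real $T$ set
$$A_k(T)=a_kS_k+\theta_k(T-Q_k)=b_kS_k+\theta_k(T-2P_k)=a_k(2P_k-T)+b_k(T-Q_k).$$
Then
$$F+\varepsilon=A_1(T)+A_2(T)+A_3(T)-T+(1-T)\varepsilon.\tag{10}$$
By (2), $X(T):=A_1(T)+A_3(T)$ is nondecreasing in $T$. Write
$$X=X(Q_1)=\rho_1m_1+\rho_3m_3+\theta_3(Q_1-Q_3),\qquad D=Q_2-a_2S_2.$$
Taking $T=Q_2$ in (10) gives
$$F+\varepsilon\ge X(T')-D+(1-Q_2)\varepsilon\qquad\text{for every }T'\le Q_2.\tag{11}$$
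Since $H/2+P(r)\ge\tau\ge Q_1$, we have
$$X\ge(\rho_1+\tfrac12)z\qquad\text{if }\theta_3<0.\tag{12}$$
In particular $X\ge0$ always. The next two lemmas handle small and large values of $s_1$.

**Lemma 3.2.** *Let $k\in\{1,2\}$ and $w=(1-z)_+$.*

(a) *If $|s_k|\le1/2$, then $A_k(\tau)\ge\rho_0\xi_k+\eta_k-(\gamma a_k+b_k)s_k$.*

(b) *If $0\le s_k\le1/2$, then $A_k(\tau)\ge\rho_0+\max\{.15w,\ .063w+.18s_k\}$.*

(c) *$A_3(\tau)\ge\tau-2\rho_0-.3\,(\max\{K,1\}-z)_+$.*

*Proof.* See Appendix A. ∎

**Lemma 3.3.** *Let $s_1\ge1/2$. Then*
$$X\ge.287\,\frac{z\ell+\xi_2}{\ell+.075}\quad\text{if }\theta_3\ge0,\qquad\quad X\ge\frac{.165\,\xi_2}{\ell+1/2}\quad\text{if }\theta_3<0.$$

*Proof.* By (7), $qa_kN_k=\xi_k+zs_k+\theta_k|s_k|^q$. Sum over $k=1,3$ and use $\theta_1\ge-\theta_3$ to get
$$a_1P_1+a_3P_3\le(1-\tau)(z-\xi_2)+\tau z(\ell+1)-\theta_3\int_{s_1}^{r+1}t^\nu dt.$$
The integral lies between $(\ell+1)(h_1+H)/2$ and $(\ell+1)H$.

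Let $\theta_3\ge0$, $M=m_1+m_3$ and $Y=\rho_1m_1+\rho_3m_3$. Then $\theta_3(h_1+H)\ge2z-M$, and the left side equals $(M+Y)/3$. Hence
$$(\ell/2+1/6)M-Y/3\ge(1-\tau)(z\ell+\xi_2).$$
Now use $X\ge Y\ge.3889\,M$.

Let $\theta_3<0$. Then $-\theta_3H=m_3-z$ and $a_3P_3\ge m_3/2$, so $(\ell+\frac12)m_3\ge(1-\tau)\xi_2$. Also $m_1\ge|\theta_3|h_1$, $|\theta_3|\le m_3/H$ and $Q_1-\rho_1h_1\le.064$. Therefore $X\ge(\frac12-.064/H)m_3\ge.449\,m_3$. ∎

**Step 4: $s_2\ge0$.** First let $s_1\le1/2$. If $z\ge1$, then $K-z\le\nu(s_1+s_2)$. If $z\le1$, then $K-z\le(1-\nu)w+\nu(s_1+s_2)$. Thus Lemma 3.2(b,c) gives $\sum A_k(\tau)\ge\tau$, and (10) applies.

Now let $s_1\ge1/2$. By (8) we may assume $s_2\le.7$. We use (11) with $T'=Q_1$, together with $D\le2(Q_2-P_2)$ and $\xi_2\ge\max\{z,g_2\}$.

*Suppose $\theta_3\ge0$.* If $s_2\le.02$, then $D\le.524$. The function $R^q+\max\{R^\nu,1\}-1.826R$ has its minimum $.174$ at $R=1$. Hence $z\ell+\xi_2\ge1.826(\ell+.075)$.

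If $s_2\ge.02$, then $D\le.373$. The bounds $R^q-1.3R\ge-.343$ and $g_2-1.3s_2\ge.453$ give $z\ell+\xi_2\ge1.3(\ell+.075)$. In both cases Lemma 3.3 yields $X\ge D$.

*Suppose $\theta_3<0$.* Then $X\ge.88z$ by (12). If $s_2\le.2$, monotonicity on $[0,.02]$, $[.02,.1]$ and $[.1,.2]$ gives
$$D\le.88(\Delta_2-h_2)\le.88(z+\varepsilon h_2)\le X+(1-Q_2)\varepsilon.$$
If $s_2\ge.2$, then $D\le.168$, so we may assume $z\le.191$ and hence $R\le.06$. Lemma 3.3 then gives $X\ge.165\,g_2/(s_2+.56)>.168$.

**Step 5: $s_2=-x<0$.** Write $s=s_1$, $y=x^\nu$ and $e=b_2y=z-\xi_2$.

**Lemma 3.4.** *For $0\le x\le1/2$, with $P,Q,S,g$ evaluated at $-x$,*
$$\tau\le Q\le.787,\qquad Q-S\le.72,\qquad Q-S+.36y\le.805,\qquad S\ge.18y,$$
$$S\ge.023+.5(1-g),\qquad S\ge.3y+.35(1-g)-.034,\qquad2P+.05g\ge.787.$$

*Proof.* See Appendix A. ∎

Suppose $x\ge1/2$. By Lemmas 3.1(a) and 3.4, the number $T=\max\{\tau,Q_2\}$ satisfies $T\le P_2<1$. Then $A_2(T)\ge2P_2-T\ge T$ and $X(T)\ge X\ge0$, so (10) applies.

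From now on $x\le1/2$. Then $1-g_2\le\frac23x$ and $y\ge\frac43x$. Thus $z\ge g_2+\frac43y\ge(1+x)^\nu$, which gives $\ell\ge1$. Since $b_2\le a_2+1+\varepsilon$, Lemma 3.4 gives
$$D\le.72,\qquad D\le.805-.18e+.18\varepsilon.\tag{13}$$
By (11), it is therefore enough to show $X(T')\ge\min\{.72,\ .805-.18e\}$ for some $T'\le\tau$.

We have $|\xi_2|<|\xi_4|$ and $|\eta_1|<|\eta_3|$. Thus (3), with $k=2$, forces $b_1\ge b_3$. By (9),
$$b_1\ge b_3\ge\frac{z+\xi_2}{H-h_1}.\tag{14}$$
We distinguish four regions.

*(i) $s\le.05$.* Lemma 3.2(b,c) gives $X(\tau)\ge\tau-\rho_0>.52$. If $\varepsilon>4/3$, then (11) and (13) finish the proof. So assume $\varepsilon\le4/3$. Then $b_2\le a_3b_1$ by Lemma 2.2.

Apply Lemma 3.2(a,c), using
$$a_1\le a_2+e+\eta_1,\qquad z-1=(a_2-1)g_2-(1-g_2)+e,\qquad K-z\le\nu(s-x)_+.$$
The resulting coefficient of $a_2-1$ is $2\rho_0g_2+\gamma(x-s)>0$. Dropping that term, we find that $E:=\sum A_k(\tau)-\tau$ satisfies
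$$E\ge1.062\eta_1-.938e-b_1s+b_2x+\gamma(x-s)-.18(s-x)_+-.143x.$$
Put $\lambda=s^{1-\nu}\le.289$, so that $b_1s=\lambda\eta_1$.

If $x\ge s$, then $b_2x\ge\lambda e$, and $\eta_1-e\ge K-z\ge-\nu(x-s)$ by (9). Hence $E\ge.124e-.143x\ge0$.

If $x<s$, then $K>z$ and $t:=e/\eta_1\in(0,1)$. By (9), $a_3\le1+(\eta_1-e)/z\le1/t$. Thus $y/h_1=tb_1/b_2\ge t^2$. With $v=t^{2/\nu}$ we get $x\ge vs$ and $b_2x\ge v\lambda\eta_1$. Also $s\le\frac34\lambda\eta_1$. Consequently
$$E/\eta_1\ge1.062-.938t-\lambda(1.805-1.696v)\ge.54-.938t+.49\,t^{2/\nu}.$$
The last function is convex. Its minimum is attained at $t=.786\ldots$ and exceeds $.01$. So $E\ge0$ in both cases, and (10) applies.

*(ii) $s\ge.05$ and $R\ge4$.* Here $z\ge9/4$ and $\ell\ge3.5$. By (12) we may assume $\theta_3\ge0$.

If $s\ge1/2$, Lemma 3.3 gives $X\ge.2809(z+\xi_2/\ell)$. This exceeds $.72$ when $z\ge2.57$. Otherwise $\ell\le5.03$, and
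$$X\ge.757-.056e\ge\min\{.72,\ .805-.18e\}.$$

If $s\le1/2$, then $m_1\ge z-h_1$, $z/H\ge.83$, $H\ge2.4$ and $Q_3\le.171$. Also $R^{1-\nu}\Delta(R+\frac12)$ increases, so $m_3\ge\Delta(R+\frac12)\ge.675/z$. For any $\delta\le\min\{Q_1-.171,\ .24\}$ with $\delta\ge0$, (9) gives
$$X\ge\rho_1(z-h_1)+.83\delta+.27/z.$$
This increases in $z\ge9/4$. Take $\delta=.232$ for $s\le.2$, and $\delta=.151$ for $s\ge.2$. In both cases $X\ge.75$.

*(iii) $s\ge1$ and $R\le4$.* By (12) we may assume $\theta_3\ge0$. Since $r\ge s+1$, we have $P_3\le P_1$. Hence $T'=2P_1<\tau$ satisfies $X(T')\ge b_3(S_1+S_3)$.

Log-convexity gives $\Delta_3/\Delta_1\ge\Delta(5)/\Delta(1)\ge.577$, so
$$S_1+S_3\ge.4288\Delta_1+\tfrac12\Delta_3\ge.909\,\frac{\Delta_1+\Delta_3}2\ge.909\,\frac{H-h_1}{\ell+1}.$$
The last step uses convexity of $t^{\nu-1}$. By (14),
$$X(T')+.18e\ge.909\,\frac{z+\xi_2}{R+1-x}+.18(z-\xi_2)\ge.909\,\frac{z+1}{R+1}+.18(z-1).$$
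For the second inequality, the middle expression increases in $\xi_2\ge g_2$. At $\xi_2=g_2$, use $1-g_2\le\frac23x$ and $(z+1)/(R+1)\ge.65$.

Finally, convexity gives $R\le2z-1$ for $1\le z\le\frac32$, and $R\le\frac83z-2$ for $\frac32\le z\le\frac94$. By AM–GM, the right side is at least $.846$ and $.809$, respectively. Both exceed $.805$.

*(iv) $.05\le s\le1$ and $R\le4$.* This is the content of the last lemma.

**Lemma 3.5.** *In region (iv), $F+\varepsilon\ge0$.*

*Proof.* See Appendix B. ∎

This proves Lemma 2.3, and with it Theorems 1.1 and 1.2. ∎

## Appendix A. Estimates in one variable

*Proof of Lemma 3.1.* Part (a) follows from the substitution $t\mapsto1-t$. For $s\ge0$,
$$Q-P=\nu\int_0^{1/2}(1-2t)\big[(s+t)^{\nu-1}-(s+1-t)^{\nu-1}\big]dt.$$
The assertions in (b) about $P,Q,Q-P,\Delta$ hold under the integral signs. For the last of them, expand in powers of $1/(1+s)$.

For $\alpha>0$, the mean of $t\in[0,1]$ under the weight $(s+t)^{-\alpha}$ increases with $s$. With $\alpha=1-\nu$, this shows that $\rho=3P/\Delta-1$ increases. With $\alpha=2-\nu$, it shows that $(2P-cQ)'$ can change sign only from $+$ to $-$. ∎

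*Proof of Lemma 3.2.* (a) Put $n=N-\tau$. Omitting the index $k$,
$$A(\tau)=\rho_0\xi+\eta-a\,[2n-3\tau(g-1)]-bn.$$
For $|s|\le1/2$, Taylor's formula gives
$$n\le s+.39s^2-\tau|s|^q,\qquad2n-3\tau(g-1)\le\gamma s+1.4s^2-2\tau|s|^q.$$
Since $s^2\le\frac34|s|^q$, these are at most $s$ and $\gamma s$.

(b) Let $s\le.1$. Then $bs\le.385\eta$ and $\eta\ge3.4s$. If $z\ge1$, use $a\le b+1\le\frac74b$ and $\xi=z+\eta$ in (a) to get $A(\tau)\ge\rho_0+.12\eta$. If $z\le1$, then $a=(z+bh)/g\le1+b/4\le b$. Hence $A(\tau)\ge\rho_0+.27\eta$, and $\eta=\xi-z\ge w$. Both bounds suffice.

Let $.1\le s\le.5$. It is enough to obtain $.261$ for $z\le1$ and $.198$ for $z\ge1$. If $2P\ge\tau$, Lemma 3.1(c) gives
$$A(\tau)\ge2P-\tfrac43Q+\tfrac\tau3\ge.28.$$
Otherwise $s\ge.2$, and
$$A(\tau)=bS+\theta(\tau-2P)\ge.311+.075\min\{\theta,0\}.$$
Now use $\theta\ge-1$ in general, and $\theta=(b\Delta-z)/g\ge-.2$ when $z\le1$.

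(c) Monotonicity between consecutive columns of the table gives $c:=(\tau-P(r))/H\le.3$ for all $r\ge0$. By (9),
$$A_3(\tau)=cz+m_3(\rho_3-c)\ge cz+\Delta_3(\rho_3-c).$$
Put $\kappa=\max\{K,1\}$, $J=2Q-\frac43P$ and $d(r)=(\kappa+K)/H-\frac43$. The last expression equals
$$J(r)+\tfrac\tau3+d(r)(\tau-P(r))-c(\kappa-z).$$
Since $J(1)+\tau/3=\tau-2\rho_0$, it remains to show that
$$J(r)+d(r)(\tau-P(r))\ge J(1)=.2061\ldots$$
The function $J$ is positive, decreasing and convex, with $J'(1)=-.0882\ldots$. The function $d$ is increasing, is concave on each of $[0,1]$ and $[1,\infty)$, and vanishes at $1$.

On $[\frac12,1]$ we have $d\ge-.038(1-r)$, and on $[1,2]$ we have $d\ge.244(r-1)$. On these intervals the tangent to $J$ at $1$ gives the claim. On $[0,.1]$, $[.1,.5]$, $[2,5]$ and $[5,\infty)$, monotonicity gives the lower bounds $.36$, $.22$, $.208$ and $.22$. ∎

*Proof of Lemma 3.4.* Here $N=\tau((1-x)^q-x^q)$, $Q=N+y$ and $S=2g-3N-y$. On $[0,\frac12]$ both $N$ and $y$ are concave in $x$. Hence so is $Q$, and $Q\ge\tau$ follows from the endpoints. On $[0,\frac13]$ the function $y-cg$ is concave for $0\le c\le8/3$. So every function $f$ below is concave there, and $f\le f(x_0)+x_0|f'(x_0)|$.

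| $f$ | $x_0$ | $f(x_0)$ | $f'(x_0)$ |
|---|---|---|---|
| $Q$ | .162 | .78637 | −.0015 |
| $Q-S$ | .073 | .71754 | −.0177 |
| $Q-S+.36y$ | .101 | .80320 | −.0069 |
| $.18y-S$ | .060 | −.00725 | −.0528 |
| $.5(1-g)-S$ | .055 | −.02394 | −.0056 |
| $.3y+.35(1-g)-S$ | .085 | .03255 | −.0157 |

The first row is valid on all of $[0,\frac12]$. On that interval $dP/dx=g+y-\nu(1-x)^{\nu-1}\ge.2$. Thus $2P+.05g$ increases from its initial value $.788\ldots$. Finally, on $[\frac13,\frac12]$ we have $S\ge2P(-\frac13)-.787>.34$, which implies the remaining bounds there. ∎

## Appendix B. The compact region

*Proof of Lemma 3.5.* Fix $T=.787$ and put
$$u_1(s)=\frac{T-2P(s)}{g(s)},\qquad u_3(r)=\frac{T-2Q(r)}{r^\nu},\qquad B(R,s)=\frac{R^\nu+1}{(R+s+1)^\nu-s^\nu}.$$
By (7) and (9),
$$X(T)=b_1\Delta_1(\rho_1+u_1)+b_3\Delta_3(\rho_3-u_3)+z(u_3-u_1).\tag{15}$$
Here $u_1>0$ and $u_3<\frac12\le\rho_3$. Since $r\le R+s$, (14) gives $b_1,b_3\ge\frac{z+\xi_2}{z+1}B(R,s)$.

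**Step 1: monotonicity.** We need four facts for $s\le1$ and $R\ge1$.

- $B$ decreases in $R$. After differentiation this reads $1+s-R^{1-\nu}\le s^\nu(R+s+1)^{1-\nu}$, which is clear.
- $B\,\Delta(s)$ decreases in $s$, and $B\,\Delta(R+s)$ increases in $s$. Up to the factor $z+1$, these are the masses of $[0,1]$ and $[R,R+1]$ under the normalized weight $(s+t)^{\nu-1}$ on $[0,R+1]$. This weight shifts to the right as $s$ grows.
- $u_1$ increases. Its derivative has the sign of $2(1+s)|P'|-\nu(T-2P)$, which decreases and is positive at $s=1$.
- On an interval $[1,r_+]$, the minimum of $u_3$ is attained at an endpoint. Indeed, $r^{1-\nu}|Q'(r)|$ decreases there, so $T-2Q$ is concave as a function of $r^\nu$.

On a box $s_-\le s\le s_+$, $R_-\le R\le R_+$, define
$$\mu_1=B(R_+,s_+)\Delta(s_+),\qquad\mu_3=B(R_+,s_-)\Delta(R_++s_-),$$
$$\alpha_1=\rho(s_-),\qquad\alpha_3=1-\rho(R_++s_+),\qquad\omega=\min\{u_3(1),u_3(R_++s_+)\},$$
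$$W(u)=\mu_1(\alpha_1+u)+\mu_3(\alpha_3-\omega),\qquad V(z,u)=W(u)+z(\omega-u).$$
In every box below $\mu_3<1$, so $\frac{z+\xi_2}{z+1}\mu_3\le z$. Therefore (15) yields
$$X(T)\ge V(z,u_1)+\frac{W(u_1)}{z+1}(\xi_2-1),\qquad u_1\in[u_1(s_-),u_1(s_+)].\tag{16}$$

**Step 2: the second index.** Suppose that $0\le\sigma\le.15$ and
$$\sigma+.05\le W(u_1)/(z+1)\le.5.\tag{17}$$
Recall that $\xi_2-1=(a_2-1)g_2-(1-g_2)$ and $z=\xi_2+b_2y$. By (16),
$$X(T)+A_2(T)\ge V+\sigma(z-1)+E',$$
where
$$E'=a_2(2P_2-T)+.05(a_2-1)g_2+b_2(T-Q_2-\sigma y)-(.5-\sigma)(1-g_2).$$
If the coefficient of $b_2$ is nonnegative, use $b_2\ge1$. Otherwise use $b_2\le a_2+1+\varepsilon$. In either case the resulting coefficient of $a_2$ is nonnegative by Lemma 3.4. Hence
$$E'\ge S_2-2\sigma y-(.5-\sigma)(1-g_2)-\sigma\varepsilon\ge.023-.38\sigma-\sigma\varepsilon.$$
The last inequality interpolates the bounds of Lemma 3.4 for $\sigma=0$ and $\sigma=.15$. By (10), it now suffices to verify
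$$V(z,u_1)\ge.764-\sigma(z-1.38).\tag{18}$$

**Step 3: the boxes.** Take $\sigma=0$ when $R_+\le2$. For the other boxes take $\sigma=.09$ if $s_+\le.5$, and $\sigma=.15$ if $s_-\ge.5$.

In the boxes listed below, $.48\le W\le1$, and $W\ge.66$ when $s_-\ge.5$. This gives (17). Also $u_1\le.208$ and $\omega\ge.19$, with $\omega\ge.22$ when $R_+\le2$. Thus $\omega-u_1+\sigma\ge0$, and (18) need only be checked at $z=R_-^\nu$ and at the two endpoint values of $u_1$.

The table gives a lower bound for $V$ at these points, for each interval between consecutive breakpoints.

| $[s_-,s_+]$ | Breakpoints in $R$ | Lower bounds for $V$ |
|---|---|---|
| [.05, .1] | 1, 1.25, 1.5, 1.75, 2, 2.3, 2.6, 3, 3.5, 4 | .771, .773, .773, .770, .763, .759, .748, .735, .727 |
| [.1, .2] | 1, 1.5, 2, 2.5, 3, 3.5, 4 | .792, .783, .768, .752, .735, .719 |
| [.2, 1/3] | 1, 2, 2.5, 3, 3.5, 4 | .793, .791, .765, .740, .716 |
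| [1/3, .5] | 1, 2, 2.5, 3, 3.5, 4 | .820, .800, .767, .735, .705 |
| [.5, .7] | 1, 2, 2.5, 3, 3.5, 4 | .836, .803, .763, .726, .691 |
| [.7, 1] | 1, 2, 2.5, 3, 3.5, 4 | .840, .795, .750, .709, .670 |

For example, in the first box $\mu_1\approx1.2286$, $\mu_3\approx.6795$, $\alpha_1\approx.2369$, $\alpha_3\approx.5571$ and $\omega\approx.2627$, while $u_1\in[.0791,.1014]$.

The right side of (18) equals $.764$ when $\sigma=0$. Otherwise it is bounded above as follows.

| $R_-$ | 2 | 2.3 | 2.5 | 2.6 | 3 | 3.5 |
|---|---|---|---|---|---|---|
| $\sigma=.09$ | .754 | .742 | .735 | .731 | .718 | .701 |
| $\sigma=.15$ | .746 | | .715 | | .686 | .659 |

Every lower bound exceeds the corresponding threshold, and (18) follows. ∎
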